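\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title{On prescribing the quasi-normal mode spectrum with an arbitrarily small perturbation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which quasi-normal mode spectra can be reached by small smooth perturbations of the effective potential of axial gravitational waves on Schwarzschild. Any discrete set of damped, oscillatory frequencies with the usual mirror symmetry, including the empty set, is the entire oscillatory spectrum of such a perturbed potential. The perturbation is real, smooth up to null infinity, and arbitrarily small in the energy norm and in any given higher-order Sobolev norm. We also treat radially concentrated perturbations. We obtain the asymptotic energy norm of a gaussian bump, and the sharp asymptotics of the least energy norm needed to place a mode at a given frequency. On a fixed radial shell, the pseudospectrum generated by perturbations of the potential converges with resolution, with no restriction on their gradients.
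\end{abstract}

\section{Introduction}

Small changes in the effective potential of a black hole (BH) can move its quasi-normal modes (QNMs) a long way~\cite{Nollert}. One approach to this instability measures perturbations in the energy norm and maps their possible effects through the pseudospectrum~\cite{JaramilloPRX,Gasperin}. Another follows the modes when a bump is placed far from the BH~\cite{elephant}. Boyanov~\cite{Boyanov} connected the two. He distinguished the displacement of existing modes from the emergence of new branches, computed the energy norm of a gaussian bump numerically, and related the stronger effect of distant bumps to their larger norm. In view of the non-convergence found in~\cite{AdS}, he also asked whether perturbations of fixed norm and increasing gradients define a convergent pseudospectrum, and suggested norms with more derivatives as a possible remedy.

Particular families of perturbations are now well understood. The sensitivity of a mode grows exponentially with the distance of a bump~\cite{Yang,Ianniccari,TorresDolan}, and an exponentially weak bump can merge two modes~\cite{Pea}. Pseudospectra restricted to finite-dimensional families of potentials have been computed numerically~\cite{Wu}. There are also stability theorems: for de Sitter modes under potentials small in a sufficiently high regularity norm~\cite{Warnick}, and for Kerr modes under potentials small in a Gevrey sense at null infinity, which is stronger than smoothness~\cite{GW}. However, these results do not say which spectra are accessible to small smooth perturbations. The closest results in inverse scattering concern compactly supported potentials, for which finitely many resonances can be moved~\cite{Korotyaev} and conditions are known for a set to be contained among the resonances~\cite{BelovGubkin}.

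The present work shows that, away from the imaginary axis, every spectrum is accessible. All frequencies, multiplicities and residues can be prescribed at once by an arbitrarily small perturbation. The two instabilities of~\cite{Boyanov} are special cases of this freedom, and no norm with finitely many derivatives restrains either of them. For perturbations of bounded radial extent there is instead a definite relation between size and instability, which we compute.

Section~\ref{s2} fixes the definitions of the modes and of the norm. Section~\ref{s3} proves the main result: \ref{s31} edits the poles of the reflection amplitude, \ref{s32} constructs the corresponding potential, and \ref{s33} bounds its size. Section~\ref{s4} treats concentrated perturbations and the convergence question. Section~\ref{s5} discusses the scope of the results.

\section{Quasi-normal modes and norm}\label{s2}

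We set $2M=1$, $f=1-1/r$ and $\chi=1/r$, and write $x=r+\log(r-1)$ for the tortoise coordinate. An axial perturbation with fixed $\ell\geq2$ and time dependence $e^{i\omega t}$ satisfies
\begin{equation}\label{ode}
-\partial_x^2\phi+V\phi=\omega^2\phi,\qquad V=pq,\quad p=\chi^2(1-\chi),\quad q=\ell(\ell+1)-3\chi .
\end{equation}
Note that $\partial_x=-p\,\partial_\chi$ and $q\geq3$. We add a real perturbation $\delta V=p\,\delta q$, and mark perturbed quantities with a tilde. Damped modes have $\Im\omega>0$. We will use the domains
\[
\Omega=\mathbb C\setminus i[0,\infty),\qquad \Pi=\{\Re\omega>0\},\qquad \mathcal Q=\{\Re\omega>0,\ \Im\omega>0\}.
\]

\subsection{Modes as poles}

For $\Im\omega\le0$, $\omega\ne0$, let $u(x,\omega)\sim e^{i\omega x}$ be the solution which is ingoing at the horizon, and $v(x,\omega)\sim e^{-i\omega x}$ the one which is outgoing at infinity. Both continue holomorphically to $\Omega$, and $v=e^{-i\omega x}(1+O(1/r))$ for each fixed $\omega\in\Omega$ (see~\cite{Bachelot} and chapter 7 of~\cite{Olver}). Define $A$, $B$ and $\rho$ by
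\begin{equation}\label{AB}
u(x,\omega)=A\,v(x,-\omega)+B\,v(x,\omega),\qquad \frac{v(x,\omega)}{A}=u(x,-\omega)+\rho\,u(x,\omega).
\end{equation}
The function $A=(u_xv-uv_x)/2i\omega$ is holomorphic in $\Omega$. It has no zeros below the real axis because $V>0$, and none on it because $|A|^2=1+|B|^2$ there. The reflection amplitude $\rho$ is meromorphic in $\Pi$, and its poles are the zeros of $A$, that is, the usual QNMs. At real frequencies the greybody factor is $1-|\rho|^2=|A|^{-2}$.

Suppose that $\delta V$ is integrable and vanishes for $x\le X_0$. The solutions $\tilde u(x,\pm\omega)$ which equal $u(x,\pm\omega)$ there are holomorphic in $\Pi$. For $\Re\omega>0>\Im\omega$, the Green function is
\begin{equation}\label{green}
\tilde G(x,y;\omega)=\frac{1}{2i\omega}\,\tilde u(x,\omega)\big[\tilde u(y,-\omega)+\tilde\rho(\omega)\,\tilde u(y,\omega)\big],\qquad x\le y,
\end{equation}
where $\tilde\rho$ is fixed by requiring the bracket to decay as $y\to\infty$.

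We use the standard definition of QNMs as the poles of the meromorphic continuation of the Green function. By \eqref{green}, those in $\Pi$ are the poles of $\tilde\rho$, with the same orders. Those in the left half-plane are their mirror images $-\bar\omega$. The positive imaginary axis, which carries the Schwarzschild branch cut, is left out throughout. No general continuation theorem covers a merely smooth $\delta q$~\cite{GW}, so the existence of the continuation will be part of what we prove.

\subsection{Energy norm}

In the hyperboloidal minimal gauge~\cite{JaramilloPRX,Gasperin}, the state $U=(\phi,\psi)$, with $\psi=\partial_\tau\phi$, has the norm
\[
\|U\|_E^2=\frac12\int_0^1\left(w|\psi|^2+p|\partial_\chi\phi|^2+q|\phi|^2\right)d\chi,\qquad w=4(1+\chi).
\]
The evolution operator $L$ changes by $\delta L\,U=(0,i\,\delta q\,\phi/w)$, so that
\begin{equation}\label{norm}
\|\delta L\|_E^2=\sup_\phi\frac{\int\frac{\delta V^2}{pw}|\phi|^2\,dx}{\int\left(|\partial_x\phi|^2+V|\phi|^2\right)dx}\le\frac1{12}\sup\delta q^2 .
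\end{equation}
In the higher-order norms $(\sum_{j\le m}\|\partial_\chi^jU\|_E^2)^{1/2}$~\cite{AdS,Besson}, the Leibniz rule bounds the norm of $\delta L$ by $C_m\|\delta q\|_{C^m[0,1]}$. Smallness of $\delta q$ in $C^m$ therefore implies smallness in these norms too.

\section{Potential with a prescribed spectrum}\label{s3}

Our main result is the following.

\begin{theorem}\label{main}
Let $Z\subset\mathcal Q$ be empty, finite or infinite, with no accumulation point in $\Pi$. Assign to each $\zeta\in Z$ a principal part, that is, a non-zero polynomial in $(\omega-\zeta)^{-1}$ without constant term. For every $R>1$, $m\in\mathbb N$ and $0<\epsilon<1$ there is a real $\delta q\in C^\infty[0,1]$ such that:
\begin{enumerate}
\item[(i)] $\tilde\rho$ continues meromorphically to $\Pi$, with exactly the assigned poles and principal parts;
\item[(ii)] $\|\delta q\|_{C^m}<\epsilon$, so that $\|\delta L\|_E<\epsilon$ and $V+\delta V>0$;
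\item[(iii)] $\delta V=0$ for $r\le R$, and $\delta V=O(r^{-3})$ at infinity;
\item[(iv)] the relative change of the greybody factor is below $\epsilon$ at every real frequency $\omega\neq0$.
\end{enumerate}
\end{theorem}

For example, one can delete the fundamental mode and keep every overtone exactly in place. One can also add any discrete branch without moving the old modes, install the spectrum of a BH of a different mass, or remove all the modes.

The mechanism is simple. A pole is determined by the arbitrarily late part of a damped oscillation, and that part is exponentially faint. A very weak echo can cancel it or supply it. We first design the echo, as a correction $b$ to $\rho$, and then find a potential which produces it.

\subsection{Editing the poles}\label{s31}

Since $|\rho|\to1$ at zero frequency, the correction has to vanish rapidly there. Put $\Lambda=|\omega|+1/|\omega|$, write $k$ for a real frequency, and define
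\[
[b]_n=\max_{j\le n}\,\sup_{k\neq0}\Lambda^n|\partial_k^jb(k)|,\qquad \eta(\omega)=\exp\left[-(i\omega)^{1/4}-(i\omega)^{-1/4}\right],
\]
with principal branches. The function $\eta$ is holomorphic and zero-free in $\Omega$, satisfies $\eta(-\bar\omega)=\overline{\eta(\omega)}$, and decays faster than any power of $\Lambda$. All its seminorms $[\eta]_n$ are finite.

\begin{lemma}\label{lb}
Let $\zeta_j=\sigma_j+i\gamma_j$, $j\geq1$, be distinct points of $\mathcal Q$ with no accumulation point in $\Pi$, and let $P_j$ be principal parts at these points. Given $X_0\ge2$, $n\in\mathbb N$ and $\delta>0$, there is a meromorphic function $b$ on $\Omega$, with $b(-\bar\omega)=\overline{b(\omega)}$, whose only poles are the assigned ones and their mirror images. All its seminorms are finite, $[b]_n<\delta$, and
\begin{equation}\label{causal}
|b(\omega)|\le C|\eta(\omega)|\,e^{2X_0\Im\omega}\qquad\text{for }\Im\omega\le0 .
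\end{equation}
\end{lemma}

\begin{proof}
We adapt the Mittag-Leffler construction. Let $D_j$ be the union of the closed lower half-plane and the set
\[
\{|\Re\omega|\le j,\ \Im\omega\le j\}\cap\{|\Re\omega-\sigma_j|\ge1/j\ \text{ or }\ \Im\omega\le\gamma_j/2\}.
\]
This set is closed, omits $\zeta_j$, and is mapped into itself by downward translations. Each compact subset of $\Omega$ lies in $D_j$ for all large $j$, since otherwise the $\zeta_j$ would accumulate in $\Pi$.

Choose $0<t_j<2\pi/(j+\sigma_j)$. The image of $D_j$ under $\omega\mapsto e^{-it_j\omega}$, with the origin added, is compact and star-shaped, and omits the image of $\zeta_j$. By Runge's theorem there is a polynomial $E_j$ in $e^{-it_j\omega}$ with $E_j(\zeta_j)=1$ and $|E_j|\le1/2$ on $D_j$.

Let $S_{j,N}$ be the principal part at $\zeta_j$ of $P_j\,e^{2i\omega X_0}/(\eta E_j^N)$. Its coefficients are polynomials in $N$. Hence, as $N\to\infty$, the product $E_j^NS_{j,N}$ tends to zero uniformly on $D_j$, and each of its derivatives tends to zero uniformly on $\mathbb R$. Let $b_j$ be this product, with $N$ so large that $|b_j|\le2^{-j}\delta'$ on $D_j$ and its first $n+j$ derivatives obey the same bound on $\mathbb R$. The series in
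\[
b(\omega)=\eta(\omega)\,e^{-2i\omega X_0}\sum_j\left[b_j(\omega)+\overline{b_j(-\bar\omega)}\right]
\]
converges locally uniformly in $\Omega$ away from the poles. Its sum is bounded in the closed lower half-plane and has bounded derivatives of all orders on $\mathbb R$. The principal part of $b$ at $\zeta_j$ is $P_j$, and $[b]_n<\delta$ for small $\delta'$.
\end{proof}

We apply the lemma to the differences between the desired principal parts and those of $\rho$, omitting points where they agree. Then $\rho+b$ has exactly the poles required in (i).

\subsection{From the echo to the potential}\label{s32}

We now need bounds on the unperturbed solutions. Let $Y=r^2\partial_x=-f\partial_\chi$. We call $\mu(x,k)$ an \emph{amplitude} if every derivative $Y^i\partial_k^j\mu$ is bounded by a constant times a power of $\Lambda$, uniformly in $x$.

\begin{lemma}\label{lj}
For $x\ge-1$, each of $u(x,k)$ and $u(-x,k)$ has the form $e^{ikx}\mu_++e^{-ikx}\mu_-$, where $\mu_\pm$ are amplitudes. For $\Im\omega\le0$, $|A|$ is bounded by a constant times a power of $\Lambda$, and $e^{-i\omega x}u$ is uniformly bounded on each half-line $x\le x_1$.
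\end{lemma}

\begin{proof}
The function $\Gamma(t)=\int_0^te^{-2i\omega t'}dt'$ satisfies $|\partial_\omega^j\Gamma|\le2^jt^{j+1}$ for $t\ge0$ and $\Im\omega\le0$. The function $\mu=e^{-i\omega x}u$ solves
\[
\mu(x)=1+\int_{-\infty}^x\Gamma(x-y)V(y)\mu(y)\,dy .
\]
Since $V$ and its derivatives are $O(e^x)$, iteration and differentiation give $|\partial_x^i\partial_\omega^j(\mu-1)|\le C\Lambda^ie^x$ for $x\le x_1$. This deals with $u(-x,k)$, and with $u(x,k)$ on bounded intervals.

For $x\ge2$, take instead $\mu=e^{i\omega x}v$, which solves $\partial_\chi(p\,\partial_\chi\mu)+2i\omega\,\partial_\chi\mu=q\mu$. This equation has a formal solution $1+\sum_{j\geq1} c_j\chi^j$ whose coefficients are polynomials in $1/\omega$. Its truncation $\mu_N$ at order $N$ leaves a residual $J_N=(\partial_x^2-2i\omega\partial_x-V)\mu_N$, equal to $p\chi^N$ times a polynomial in $\chi$ and $1/\omega$. We solve for the remainder from
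\[
\Delta(x)=\int_x^\infty\Gamma(y-x)\,(V\Delta-J_N)(y)\,dy .
\]
As $V\le C/x^2$, the integral operator acting on $\Delta$ has norm at most $C/[N'(N'+1)]$ in the norm $\sup x^{N'}|\Delta|$. It is thus a contraction for $N'\ge N_0$, uniformly in $\omega$. Uniqueness of the outgoing solution gives $\mu=\mu_N+\Delta$.

Each $\omega$-derivative of $\Gamma$ costs one power of $x$, so $\partial_\omega^j\Delta=O(\Lambda^{N+j}x^{j-N})$ when $N-j\ge N_0$. The first $x$-derivative follows from the integral equation, and higher ones from the differential equation. They cost only powers of $\Lambda$. Thus $Y^i\partial_\omega^j\Delta$ is $O(x^{2i+j-N})$ times a power of $\Lambda$. Since $N$ is arbitrary, $\mu$ is an amplitude for $x\geq2$.

Evaluating Wronskians at $x=2$ gives the bound on $A$, and bounds all $k$-derivatives of $A$ and $B$ by powers of $\Lambda$. Equation \eqref{AB} and a partition of unity finish the proof.
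\end{proof}

We use the Gel'fand--Levitan--Marchenko method with $V$ as reference potential~\cite{Marchenko,Chadan}. The usual hypothesis $\int|xV|\,dx<\infty$ fails here, so we verify each step. Define
\begin{equation}\label{F}
F(x,y)=\frac1{2\pi}\int_{\mathbb R}b(k)\,u(x,k)\,u(y,k)\,dk .
\end{equation}
This kernel is real, smooth and symmetric, and $(\partial_x^2-V(x))F=(\partial_y^2-V(y))F$. Moving the contour downwards and using \eqref{causal} shows that $F=0$ for $x+y\le2X_0$. By Lemma~\ref{lj} and integration by parts in $k$,
\begin{equation}\label{Fbound}
|\partial_x^i\partial_y^jF|\le C\,[b]_n\,\jb{|x|-|y|}^{-N},\qquad \jb{t}=1+|t|.
\end{equation}
There are no boundary terms, because $b$ vanishes to all orders at $0$ and $\infty$. In \eqref{Fbound} and similar estimates below, $N$ is arbitrary, while $C$ and $n$ depend on $N$ and on the number of derivatives, but not on $b$.

We take $[b]_n$ small enough that $\sup_y\int|F(z,y)|\,dz\le1/4$. The equation
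\begin{equation}\label{GLM}
K(x,y)+F(x,y)+\int_{-\infty}^xK(x,z)F(z,y)\,dz=0,\qquad y\le x,
\end{equation}
then has a unique bounded solution, given by its Neumann series. The series shows that $K=0$ for $x+y\le2X_0$, and that
\begin{equation}\label{KL1}
\int_{-\infty}^x|K(x,y)|\,dy\le\tfrac13 .
\end{equation}
In the variables $x-y$ and $x-z$ the integral operator depends smoothly on $x$, by \eqref{Fbound}. Together with \eqref{GLM}, this shows that $K$ is smooth. Our perturbation is
\begin{equation}\label{dV}
\delta V=2\kappa'(x),\qquad\kappa(x)=K(x,x).
\end{equation}
It is real and vanishes for $x\le X_0$. We choose $X_0\ge\max\{2,x(R)\}$. The decay of $\delta V$ is established independently in section~\ref{s33}.

\begin{lemma}\label{lr}
For the perturbation \eqref{dV}, $\tilde\rho=\rho+b$.
\end{lemma}

\begin{proof}
Apply $P=\partial_x^2-\tilde V(x)-\partial_y^2+V(y)$ to \eqref{GLM}. Two integrations by parts in $z$ give
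\[
PK(x,y)+\int_{-\infty}^xPK(x,z)F(z,y)\,dz=(\delta V-2\kappa')F=0,
\]
so $PK=0$ by uniqueness. For a solution $\phi$ of \eqref{ode}, put $T\phi=\phi+\int_{-\infty}^xK(x,y)\phi(y)\,dy$. The same integrations by parts give
\[
(\partial_x^2-\tilde V+\omega^2)\,T\phi=(2\kappa'-\delta V)\phi+\int_{-\infty}^xPK(x,y)\,\phi(y)\,dy=0 .
\]
Hence $T\phi$ is the perturbed solution which equals $\phi$ for $x\le X_0$.

Fix $\omega$ with $\Re\omega>0>\Im\omega$, and let $\Psi=v/A$. We claim that
\begin{equation}\label{key}
\int_{\mathbb R}F(x,y)\Psi(y)\,dy=b(\omega)\,u(x,\omega).
\end{equation}
The integral converges, since $F(x,\cdot)$ is bounded and supported on a right half-line, where $\Psi$ decays exponentially. By integration by parts it solves \eqref{ode}, so it is enough to find its behaviour as $x\to-\infty$. In this limit, \eqref{AB} and the Riemann--Lebesgue lemma give
\[
F(x,t-x)\to h(t)=\frac1{2\pi}\int_{\mathbb R}b(k)A(k)e^{ikt}\,dk ,
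\]
and both sides vanish for $t\le2X_0$. By dominated convergence, $e^{-i\omega x}$ times the left side of \eqref{key} tends to
\[
\frac1{A(\omega)}\int_0^\infty h(t)e^{-i\omega t}\,dt=\frac1{2\pi iA(\omega)}\int_{\mathbb R}\frac{b(k)A(k)}{\omega-k}\,dk=b(\omega).
\]
In the last step we closed the contour below, using \eqref{causal} and Lemma~\ref{lj}. This proves \eqref{key}.

Inserting \eqref{key} into $T(\Psi+bu)$, the part of the integral with $y\le x$ cancels by \eqref{GLM}. What remains is
\[
T(\Psi+bu)(x)=\Psi(x)+\int_x^\infty\Big[F(x,y)+\int_{-\infty}^xK(x,z)F(z,y)\,dz\Big]\Psi(y)\,dy .
\]
The bracket is bounded, so this solution decays as $x\to\infty$. For $x\le X_0$ it equals $u(x,-\omega)+(\rho+b)u(x,\omega)$, as required.
\end{proof}

\subsection{How small is the perturbation?}\label{s33}

By \eqref{dV}, $\delta q=-2\,\partial_\chi\kappa$. We therefore have to bound $Y^j\kappa$ uniformly as $x\to\infty$. The kernel $F$ is concentrated near both $y=x$ and $y=-x$, so we fold the line and pass to a frame which moves with $x$.

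Take a smooth $c\geq0$ with $c(y)=0$ for $y\le-1$ and $c(y)^2+c(-y)^2=1$. Let $\Sigma$ be the disjoint union of a half-line $\xi\ge0$, labelled $\nu=+1$, and a full line, labelled $\nu=-1$. Let $o$ be the endpoint of the half-line. For $x\ge1$ and $\xi,\xi'\in\Sigma$, put $y=x-\xi$, $y'=x-\xi'$ and
\[
\mathcal F_x(\xi,\xi')=c(y)c(y')F(\nu y,\nu'y'),\qquad\mathcal K_x(\xi)=c(y)K(x,\nu y).
\]
Since $\int_{-\infty}^xg(z)\,dz=\int_\Sigma c(y)^2g(\nu y)\,d\xi$ for any integrable $g$, equation \eqref{GLM} becomes an integral equation on the fixed space $\Sigma$,
\begin{equation}\label{fold}
(1+\mathcal F_x)\,\mathcal K_x=-\mathcal F_x(\cdot,o),\qquad\kappa(x)=\mathcal K_x(o).
\end{equation}
Let $Y$ act on $x$ at fixed $\xi,\xi'$. We claim that
\begin{equation}\label{YF}
|Y^j\mathcal F_x(\xi,\xi')|\le C\,[b]_n\,\jb{\xi}^{d_j}\jb{\xi-\xi'}^{-N},
\end{equation}
where $d_j$ depends only on $j$, and $d_0=0$.

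To see this, set $\hat\chi=1/r(y)$, $d=r(x)-r(y)$ and $\theta=r(x)/r(y)=1+d\hat\chi$. Then $0<\hat\chi<1$ and $|d|\le|\xi|$. Direct differentiation gives
\[
Y[\mu(y,k)]=\theta^2\,(Y\mu)(y,k),\qquad Y\hat\chi=-\theta^2(1-\hat\chi),\qquad Yd=\theta d .
\]
Polynomials in $\hat\chi$ and $d$ are thus preserved by $Y$. Applying $Y^j$ to a translated amplitude therefore costs only powers of $\jb\xi$ and $\Lambda$.

Now insert Lemma~\ref{lj} into \eqref{F}. Two kinds of terms appear.
\begin{itemize}
\item In terms with phase $e^{\pm ik(y-y')}$, the phase does not depend on $x$, and $Y$ acts only on amplitudes. Integration by parts in $k$ gives \eqref{YF}, on using $\jb{\xi'}\le\jb\xi\jb{\xi-\xi'}$.
\item In terms with phase $e^{\pm ik(y+y')}$, applying $Y^j$ costs in addition at most $r(x)^{2j}\le C\jb y^{2j}\jb\xi^{2j}$. Integration by parts gains any power of $\jb{y+y'}^{-1}$. Since $y,y'\ge-1$ on the support, $\jb{y+y'}$ controls both $\jb y$ and $\jb{\xi-\xi'}$, and \eqref{YF} follows again.
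\end{itemize}
The same argument bounds ordinary $x$-derivatives of $\mathcal F_x$ without the factor $\jb\xi^{d_j}$.

For small $[b]_n$ we have $\sup_{x,\xi}\int_\Sigma|\mathcal F_x|\,d\xi'\le1/4$. Consider the weighted norm $\sup_\xi(1+\beta|\xi|)^N|g(\xi)|$. In this norm $\mathcal F_x$ is bounded by
\[
\sup_\xi\int_\Sigma|\mathcal F_x(\xi,\xi')|\,(1+\beta|\xi-\xi'|)^N\,d\xi'\le\tfrac14+C_N\,\beta\,[b]_{n(N)},\qquad 0<\beta\le1 .
\]
Choosing $\beta$ small shows that, for every $N$, the operator $1+\mathcal F_x$ is invertible on functions which are $O(\jb\xi^{-N})$, uniformly in $x$. The bound on the inverse is independent of $b$ when $[b]_{n(N)}\le1$. In particular, $\mathcal K_x$ is a smooth function of $x$ in each of these spaces. Differentiating \eqref{fold},
\[
(1+\mathcal F_x)\,Y^j\mathcal K_x=-Y^j\mathcal F_x(\cdot,o)-\sum_{i<j}\binom ji(Y^{j-i}\mathcal F_x)\,Y^i\mathcal K_x .
\]
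By \eqref{YF}, $Y^j\mathcal F_x$ maps $O(\jb\xi^{-N-d_j})$ functions to $O(\jb\xi^{-N})$ functions. Induction on $j$ gives $Y^j\mathcal K_x=O(\jb\xi^{-N})$ for all $j$ and $N$, uniformly in $x$. Each such bound involves finitely many seminorms of $b$, and tends to zero with them.

Setting $\xi=o$, and recalling that $f\ge1/2$ on the support of $\kappa$, we find that all $\chi$-derivatives of $\kappa$ are bounded. Thus $\delta q\in C^\infty[0,1]$, and
\[
\|\delta q\|_{C^m}\le C_m[b]_{n}
\]
for some $n=n(m)$, whenever $[b]_n$ is small enough. With Lemmas~\ref{lb} and~\ref{lr}, this proves (i) and (ii).

For (iii), it remains to show that $\delta q(0)=0$. The static solution $u_0=u(\cdot,0)$ is positive and increasing, and grows like $x^{\ell+1}$. By \eqref{KL1}, the perturbed static solution $Tu_0$ lies between $\frac23u_0$ and $\frac43u_0$. On the other hand, $\tilde V=\tilde q(0)/x^2+O(x^{-3}\log x)$ with $\tilde q(0)>0$. Every non-zero static solution for such a potential is asymptotic to a multiple of $x^\lambda$, where $\lambda(\lambda-1)=\tilde q(0)$ (chapter XI of~\cite{Hartman}). Hence $\tilde q(0)=\ell(\ell+1)$.

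Finally, the relative change in $1-|\rho|^2$ is at most $|A|^2(2|b|+|b|^2)$, which is $O([b]_n)$ uniformly in $k$ by Lemma~\ref{lj}. This proves (iv) and completes the proof of Theorem~\ref{main}.\hfill$\square$

\medskip
The construction also controls the time domain. By \eqref{green}, for $x,y\le X_0$ the retarded Green function changes by exactly
\begin{equation}\label{time}
\frac1{2\pi}\int_{\mathbb R}e^{ikt}\,\frac{b(k)}{2ik}\,u(x,k)\,u(y,k)\,dk .
\end{equation}
This vanishes for $t\le2X_0-x-y$. For $x,y$ in a bounded interval it is at most $C[b]_n\jb t^{-N}$. The response there is thus uniformly close to the Schwarzschild one, and has the same power-law tail to all orders.

\section{Potential with a concentrated perturbation}\label{s4}

The perturbations of section~\ref{s3} are allowed to extend to infinity. We now ask what concentrated ones cost.

\subsection{How heavy is the flea?}

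The static Green function
\[
G_0(x,y)=u_0(x)\,u_0(y)\int_{\max(x,y)}^\infty\frac{dz}{u_0(z)^2}
\]
is the reproducing kernel of the quadratic form in the denominator of \eqref{norm}. By the Cauchy--Schwarz inequality, $|\phi(x)|^2$ is at most $G_0(x,x)$ times that form. Using this for an upper bound, and the trial function $G_0(\cdot,y)$ for a lower bound, we obtain for every $y$
\begin{equation}\label{two}
\int\frac{G_0(x,y)^2}{G_0(y,y)}\,\frac{\delta V^2}{pw}\,dx\ \le\ \|\delta L\|_E^2\ \le\ \int G_0(x,x)\,\frac{\delta V^2}{pw}\,dx .
\end{equation}
At large radii, $G_0\sim r_<^{\ell+1}r_>^{-\ell}/(2\ell+1)$. Near the horizon, $G_0(x,x)=O(|x|)$.

For the bump $\delta V=fa\exp[-(r-r_b)^2/2s^2]$ of~\cite{Boyanov},
\[
\frac{\delta V^2}{pw}\,dx=\frac{a^2r^3}{4(r+1)}\,e^{-(r-r_b)^2/s^2}\,dr .
\]
If $r_b\to\infty$ and $s/r_b\to0$, this measure concentrates at $r/r_b=1$, and its mass is asymptotic to $\sqrt\pi\,a^2sr_b^2/4$. With $y=x(r_b)$, the two sides of \eqref{two} then agree to leading order, giving
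\begin{equation}\label{gauss}
\|\delta L\|_E=\frac{\pi^{1/4}}{2\sqrt{2\ell+1}}\;a\,s^{1/2}\,r_b^{3/2}\,(1+o(1)).
\end{equation}
For $\ell=2$, $a=0.005$, $s=4$ and $r_b=25$, the leading term is $0.37$, to be compared with the numerical value $0.33$ of~\cite{Boyanov}. For a distant narrow bump, \eqref{gauss} corrects the quadratic growth in $r_b$ and linear growth in $s$ inferred in that work. The quadratic law has since been adopted in~\cite{Daghigh}.

\subsection{Size vs distance}

Fix $r_0>1$. Let $\mathcal P_R$ be the space of real square-integrable $\delta V$ supported in $r_0\le r\le R$, and put $x_0=x(r_0)$ and $X=x(R)$. For $\zeta=\sigma+i\gamma\in\mathcal Q$, define
\[
\epsilon_R(\zeta)=\inf\{\|\delta L\|_E:\ \delta V\in\mathcal P_R,\ \zeta\text{ is a QNM of }V+\delta V\}.
\]
Its sublevel sets form the structured pseudospectrum~\cite{Trefethen,Wu} of this class, in which gradients are unrestricted. To describe a finite resolution, take increasing finite-dimensional subspaces of $\mathcal P_R$ with dense union, such as the polynomials of degree at most $N$ on the shell. Let $\epsilon_{R,N}$ be the corresponding infima.

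\begin{theorem}\label{cost}
For every $\zeta\in\mathcal Q$, $\epsilon_{R,N}(\zeta)\to\epsilon_R(\zeta)$ as $N\to\infty$. The limit is positive unless $\zeta$ is a Schwarzschild QNM. If $A(\zeta)B(\zeta)\ne0$, then as $R\to\infty$
\begin{equation}\label{law}
\epsilon_R(\zeta)^2\sim\frac{8\gamma|\zeta|^4}{(2\ell+1)\sigma^2}\left|\frac AB\right|^2\left[1+\frac\gamma{|\zeta|}\sin(4\sigma X+\vartheta)\right]R^3e^{-4\gamma X},
\end{equation}
where $A$ and $B$ are evaluated at $\zeta$, and $\vartheta=\arg(\zeta^3A^2/B^2)$.
\end{theorem}

The condition $AB\neq0$ excludes only a discrete set. The exponential factor is familiar from particular bumps~\cite{Yang,Ianniccari,Pea}. Equation \eqref{law} gives the optimum over all profiles.

\begin{proof}
Let $v_\pm=v(\cdot,\pm\zeta)$ and write $\tilde u=\alpha v_-+\beta v_+$. Variation of constants gives
\begin{equation}\label{voc}
2i\zeta\,\alpha'=\delta V(\alpha v_-v_++\beta v_+^2),\qquad2i\zeta\,\beta'=-\delta V(\alpha v_-^2+\beta v_-v_+),
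\end{equation}
with $(\alpha,\beta)=(A,B)$ at $x_0$. The frequency $\zeta$ is a QNM exactly when $\alpha(X)=0$.

\emph{Fixed shell.} By \eqref{two}, $\|\delta L\|_E$ is equivalent to the $L^2$ norm on $\mathcal P_R$. The quantity $\alpha(X)$ depends smoothly on $\delta V\in L^2$, and equals $A$ at $\delta V=0$. Hence $\epsilon_R(\zeta)>0$ if $A\ne0$.

At a potential with $\alpha(X)=0$, the derivative of $\alpha(X)$ in the direction $h$ is $(2i\zeta)^{-1}\int h\,\tilde u\tilde v\,dx$, a non-zero multiple of $\int h\,\tilde u^2dx$. This maps the real space $\mathcal P_R$ onto $\mathbb C$. Otherwise a non-zero multiple of $\tilde u$ would be real on an interval, forcing $\zeta^2$ to be real. Choose two directions in one of the finite-dimensional subspaces on which the derivative is onto. By the implicit function theorem, finite-resolution approximations to $\delta V$ can be corrected in these directions, by amounts tending to zero, to restore $\alpha(X)=0$. This proves the convergence.

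\emph{Large shell.} Write $\delta V(X-\xi)=e^{-2\gamma X}g(\xi)$ and $\mathcal N^2=R^3e^{-4\gamma X}/[4(2\ell+1)]$. With $y=X$, \eqref{two} takes the form
\begin{equation}\label{scaled}
\int W_-\,g^2\,d\xi\le\frac{\|\delta L\|_E^2}{\mathcal N^2}\le\int W_+\,g^2\,d\xi,
\end{equation}
with integrals over $0\le\xi\le X-x_0$. The weights $W_\pm$ tend to $1$ pointwise as $R\to\infty$. They satisfy $W_+\le C$ and $W_-\ge C^{-1}(r/R)^{2\ell+4}\ge C^{-1}\jb\xi^{-2\ell-4}$.

Suppose that $\|\delta L\|_E/\mathcal N$ stays bounded. By the Cauchy--Schwarz inequality, $\int|\delta V|e^{2\gamma x}dx$ then stays bounded and $\int|\delta V|\,dx\to0$. Since $|v_\pm|\le Ce^{\pm\gamma x}$ for $x\geq x_0$, Gr\"onwall's inequality bounds $\alpha$ and $\beta$. The second equation in \eqref{voc} gives $\beta=B+o(1)$, and the first gives
\begin{equation}\label{alpha}
\alpha(X)=\frac{Be^{-2i\sigma X}}{2i\zeta}\left[\int g\,e^{2i\zeta\xi}d\xi-z_R+o(1)\right],\qquad z_R=-2i\zeta\,\frac AB\,e^{2i\sigma X}.
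\end{equation}
The error is uniform for a given bound on $\|\delta L\|_E/\mathcal N$.

Among real $g\in L^2(0,\infty)$ with $\int g\,e^{2i\zeta\xi}d\xi=z$, the one of least norm lies in the span of the real and imaginary parts of $e^{2i\zeta\xi}$. With $I_1=\int_0^\infty e^{-4\gamma\xi}d\xi=1/(4\gamma)$ and $I_2=\int_0^\infty e^{4i\zeta\xi}d\xi=i/(4\zeta)$, it is
\[
g_z=2\Re\big(\bar\lambda\,e^{2i\zeta\xi}\big),\qquad\lambda=\frac{I_1z-I_2\bar z}{I_1^2-|I_2|^2}.
\]
Its squared norm is the positive definite form
\[
\Phi(z)=2\Re(\bar\lambda z)=\frac{8\gamma}{\sigma^2}\left[|\zeta|^2|z|^2-\gamma\Im(\zeta z^2)\right].
\]

For the upper bound, use $g_z$ truncated to the shell, with $z$ in a disc of small fixed radius about $z_R$. By \eqref{alpha} and Brouwer's fixed point theorem, $\alpha(X)=0$ for some such $z$ when $R$ is large. As the radius is arbitrary, \eqref{scaled} gives $\epsilon_R^2/\mathcal N^2\le\Phi(z_R)+o(1)$.

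For the lower bound, it now suffices to consider perturbations with $\alpha(X)=0$ and $\|\delta L\|_E/\mathcal N$ bounded. Then $\hat g=W_-^{1/2}g$ is bounded in $L^2$. The function $W_-^{-1/2}e^{2i\zeta\xi}$, truncated to the shell, tends to $e^{2i\zeta\xi}$ in $L^2$ by dominated convergence. So \eqref{alpha} implies $\int\hat g\,e^{2i\zeta\xi}d\xi=z_R+o(1)$, and therefore
\[
\|\delta L\|_E^2/\mathcal N^2\ge\int\hat g^2\,d\xi\ge\Phi(z_R)+o(1).
\]
Evaluating $\mathcal N^2\Phi(z_R)$ gives \eqref{law}.
\end{proof}

\section{Discussion}\label{s5}

Theorem~\ref{main} shows that the size of a smooth perturbation, measured with any finite number of derivatives, places no restriction on the oscillatory Schwarzschild spectrum. The correlation between energy norm and destabilisation found in~\cite{Boyanov} is thus a property of the family of bumps considered there. Even the fundamental mode, which survives in the example of that work, can be removed at arbitrarily small cost.

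The two theorems also answer the convergence question of~\cite{Boyanov} for perturbations of the potential in the continuum problem. On a fixed shell, the pseudospectrum has a non-trivial limit as larger gradients are admitted. On the full hyperboloidal slice, every $\epsilon$-pseudospectrum contains the whole upper half-plane off the imaginary axis. Equation \eqref{law} gives the rate at which this happens as the shell widens. Higher-order Sobolev norms do not prevent it, in contrast with the de Sitter case~\cite{Warnick}. A stability theorem therefore needs more than $C^\infty$ control at null infinity, such as the Gevrey condition of~\cite{GW}.

These results have limits. They concern one multipole at a time, and say nothing about the imaginary axis or about the eigenvalues of collocation matrices. The perturbation in Theorem~\ref{main} may change sign and have an $r^{-3}$ tail, and we do not claim that reasonable matter produces it. It remains open how much of this freedom survives under energy conditions, or in Gevrey classes weaker than that of~\cite{GW}.

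As for observations, earlier studies found that waveforms~\cite{Berti,May} and greybody factors~\cite{Rosato,Oshita} are much more robust than the spectrum. Property (iv) and eq.~\eqref{time} show how far this separation goes: any discrete spectrum is compatible with a greybody factor and a local ringdown response arbitrarily close to those of Schwarzschild.

\end{document}
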